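\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hx}{\mathrm{Hx}_1}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Per}{Per}

\title{A spectral honeycomb theorem\\ and the length of minimal partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the regular honeycomb is the shortest way to enclose planar membranes of given fundamental tone. This is Hales' honeycomb theorem with the area of a cell replaced by its first Dirichlet eigenvalue. The cells are arbitrary, and the inequality has a remainder which measures their distance from the regular hexagon. We deduce the sharp lower bound in the conjecture of B\'erard and Helffer on the length of spectral minimal partitions. We also deduce that spectral optimal partitions crystallize into regular hexagons under an arbitrarily small surface tension.
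\end{abstract}

\tableofcontents

\section{Introduction and main results}

Spectral minimal $k$-partitions of a planar domain are expected to look like a honeycomb when $k$ is large. The asymptotics of their energy has recently been determined. This paper concerns their geometry: the length of the walls and the shape of the cells.

\subsection{Definitions and notations}

For a bounded open set $D\subset\mathbb R^2$, let $|D|$ be its area and $\lambda(D)$ the lowest eigenvalue of its Dirichlet Laplacian. The regular hexagon $\Hx$ of area one has perimeter $2\cdot12^{1/4}$. We put
\[
\Gamma=\lambda(\Hx)\approx18.590 .
\]

\begin{definition}
A \textbf{network} $N$ is a finite union of piecewise $C^1$ simple arcs which meet only at endpoints. Its \textbf{faces} are the components of $\mathbb R^2\setminus N$. Its \textbf{vertices} are the points where at least three arcs meet, together with one marked point on each component of $N$ which is a simple closed curve. The vertices cut $N$ into \textbf{edges}.
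\end{definition}

An arc with the same face on both sides can be erased without increasing any length or eigenvalue. We always assume that this has been done. Faces need not be convex or simply connected.

\begin{definition}
Let $\Lambda>0$. If a bounded face $D$ has exactly six edges, its \textbf{hexagonal defect} is
\[
\alpha_\Lambda(D)=\min\Big\{1,\ \inf_H\frac{|D\triangle H|}{|H|}\Big\},
\]
where $H$ runs over the regular hexagons with $\lambda(H)=\Lambda$. Otherwise $\alpha_\Lambda(D)=1$.
\end{definition}

Let $\Omega$ be a bounded Lipschitz domain with piecewise $C^1$ boundary. By a \textbf{$k$-partition} $\mathcal D=\{D_i\}_{i=1}^k$ of $\Omega$ we mean the family of all the faces contained in $\Omega$ of a network $N\supset\pa\Omega$, $N\subset\overline\Omega$. Its energy and its length are
\[
\Lambda(\mathcal D)=\max_i\lambda(D_i),\qquad P(\mathcal D)=\HH(N\cap\Omega).
\]
The infimum of $\max_i\lambda(D_i)$ over $k$ disjoint open subsets of $\Omega$ is denoted by $\mathfrak L_k(\Omega)$. It is attained, and every minimizer is represented by a $k$-partition in the above sense \cite{CTV,HHT}. These are the \textbf{minimal partitions}.

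\subsection{Main results}

Helffer, Hoffmann-Ostenhof and Terracini \cite{HHT} observed that
\begin{equation}\label{upper}
\limsup_{k\to\infty}|\Omega|\,\mathfrak L_k(\Omega)/k\le\Gamma ,
\end{equation}
and recorded the conjecture of van den Berg that the limit exists and equals $\Gamma$. This has now been proved by Zhang \cite{Z}. For convex cells see \cite{BFVV,Li}.

B\'erard and Helffer \cite{BH} (see also \cite{BNH}) proposed a geometric form of the hexagonal conjecture: minimal $k$-partitions $\mathcal D_k$ should satisfy
\begin{equation}\label{BHconj}
\lim_{k\to\infty}\frac{P(\mathcal D_k)}{\sqrt{k|\Omega|}}=12^{1/4}.
\end{equation}
Combining Hales' theorem \cite{Ha} with the Faber--Krahn inequality, they obtained the lower bound up to the factor $(\pi j^2/\Gamma)^{1/2}<1$, where $j$ is the first zero of $J_0$.

The energy asymptotics does not remove this factor. It bounds only the mean area of the cells, whereas perimeter behaves like a concave function of area. One has to exclude that walls can be saved by mixing small round cells with large irregular ones. Our first theorem does so for every $k$, without any container or constraint on areas.

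\begin{theorem}\label{main}
If $k$ bounded faces of a network $N$ satisfy $\lambda(D_i)\le\Lambda$, then
\[
\HH(N)\ge12^{1/4}\,k\,\sqrt{\Gamma/\Lambda}.
\]
\end{theorem}

Large pieces of the honeycomb show that the constant is sharp. The next theorem says that a network close to equality consists mostly of almost regular hexagons.

\begin{theorem}\label{stab}
There is a universal constant $c_0\in(0,1)$ with the following property. If the bounded faces of $N$ are $D_1,\dots,D_k$ and $h$ further faces, and $\lambda(D_i)\le\Lambda$ for all $i$, then
\[
\HH(N)\ge12^{1/4}\sqrt{\Gamma/\Lambda}\,\Big(k-h+c_0\sum_{i=1}^k\alpha_\Lambda(D_i)^2\Big).
\]
\end{theorem}

For a $k$-partition we write $\mathcal A(\mathcal D)=\frac1k\sum_i\alpha_{\Lambda(\mathcal D)}(D_i)^2$.

\begin{corollary}\label{corBH}
Minimal $k$-partitions of $\Omega$ satisfy, as $k\to\infty$,
\[
\frac{P(\mathcal D_k)}{\sqrt{k|\Omega|}}\ge12^{1/4}\big(1+c_0\,\mathcal A(\mathcal D_k)\big)-o(1).
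\]
\end{corollary}

Thus the lower bound in \eqref{BHconj} is true. Moreover, the upper bound would force all but $o(k)$ cells to have six edges and to be asymptotically regular hexagons.

This conclusion holds unconditionally as soon as the walls carry some surface tension. For $0<\varepsilon\le2$ let
\[
E_\varepsilon(\mathcal D)=\frac{|\Omega|\,\Lambda(\mathcal D)}{\Gamma k}+\varepsilon\,\frac{P(\mathcal D)}{12^{1/4}\sqrt{k|\Omega|}}.
\]

\begin{theorem}\label{cryst}
There is $C=C(\Omega)$ such that, for all $k\ge C$ and $0<\varepsilon\le2$, the infimum over $k$-partitions satisfies
\[
|\inf E_\varepsilon-1-\varepsilon|\le Ck^{-1/2}.
\]
Every $k$-partition with $E_\varepsilon(\mathcal D)\le\inf E_\varepsilon+k^{-1/2}$ satisfies
\[
\sum_{i=1}^k\alpha_{\Lambda(\mathcal D)}(D_i)^2\le C\sqrt k/\varepsilon .
\]
\end{theorem}

For fixed $\varepsilon$, only $O(\sqrt k)$ cells can therefore fail to have six edges. Crystallization persists for $\varepsilon=\varepsilon_k\to0$, provided $\varepsilon_k\sqrt k\to\infty$.

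\begin{remark}
We do not reach $\varepsilon=0$, and we do not prove the upper bound in \eqref{BHconj}. Nor do we settle the conjecture of Caffarelli and Lin \cite{CL} on sums of eigenvalues. Our proofs depend on results of the preprint \cite{Z}, parts of which are computer-assisted. They are stated in Section~\ref{prelim}.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{prelim} recalls a set function $Z$ introduced by Zhang, which carries the spectral information. Section~\ref{geom} contains an isoperimetric inequality with a free parameter, and Section~\ref{lower} compares $Z$ with the area. In Section~\ref{cell} we prove an inequality for a single cell. As in Hales' proof \cite{Ha}, it contains a charge per edge and truncated signed areas which cancel between neighbors. The new point is that $Z$ is used to show that the size of a cell cannot differ much from that of the hexagon unless its shape is wasteful. Section~\ref{proofs} sums over the cells. The appendix lists the values of the elementary functions used in Section~\ref{cell}.

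\section{Preliminaries: Zhang's functional}\label{prelim}

From now on lengths are measured in units of the perimeter of $\Hx$:
\[
\ell=\HH/(2\cdot12^{1/4}).
\]
Put $T_n=\frac n\pi\tan\frac\pi n$, $T=T_6=2\sqrt3/\pi$ and $\theta_n=T/T_n$. A \textbf{cycle} is a finite union of oriented closed rectifiable curves. The classical isoperimetric inequalities say that the signed area of a cycle of length $\ell$ is at most $T\ell^2$, and at most $\theta_n\ell^2$ if the cycle consists of at most $n$ segments ($n\ge3$).

We rescale the definitions of \cite[Section 1.2]{Z} so that the reference hexagon has area one. By \cite[(1.7)]{Z}, $5.917<\Gamma/\pi<5.918$. For $0<q<1$ put
\begin{equation}\label{charge}
c(q)=\frac\pi\Gamma\,q(1-q)\big(0.2545-0.0695(1-q)^2\big)\le0.0431\,q(1-q).
\end{equation}
For a compact convex set $K$ let
\[
M(q,K)=\sup_Q\big\{|K\cap Q|-q|Q|-c(q)(n(Q)-6)\big\},
\]
where $Q$ runs over convex polygons and $n(Q)$ is the number of sides. Clearly
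\begin{equation}\label{Mtriv}
0\le M(q,K)\le(1-q)|K|+3c(q),
\end{equation}
and, for $K'\subset K$,
\begin{equation}\label{Mmono}
M(q,K')\le M(q,K)\le M(q,K')+|K\setminus K'|.
\end{equation}
For a bounded open set $D$ let
\[
Z(D)=\int_0^1\sup_{\{U_i\}}\sum_i\big(|U_i|-M(q,\conv\overline{U_i})\big)_+\;W(q)\,dq .
\]
The supremum runs over finite families of disjoint connected open subsets of $D$. The weight $W>0$ is built from the normal derivative of the ground state of $\Hx$. We need only the following two properties, which are \cite[(1.6), (1.7)]{Z} after an integration by parts:
\begin{equation}\label{W}
\int_0^1qW\,dq=1,\qquad\int_0^1(q+f-1)_+W\,dq\ge\frac{6f^2}{5+f}\quad(0\le f\le1).
\end{equation}
The two sides of the inequality agree at $f=1$, and comparing their derivatives there gives $\int W\le11/6$. Integrating it in $f$ gives $\int q^2W\ge300\log\frac65-54>0.696$. Hence
\begin{equation}\label{moments}
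\int_0^1W\,dq\le\frac{11}6,\qquad\int_0^1(1-q)W\,dq\le\frac56,\qquad3\int_0^1c\,W\,dq\le0.04 .
\end{equation}

\begin{theorem}[Zhang]\label{zhang}~
\begin{enumerate}
\item[(a)] If $\lambda(D)<\Gamma$, then $Z(D)\ge1$.
\item[(b)] If $U_1,\dots,U_m$ are disjoint connected open subsets of a parallelogram $\Sigma$, then $\sum_i\big(|U_i|-M(q,\conv\overline{U_i})\big)\le q|\Sigma|$.
\item[(c)] For a convex body $K$ and a convex $n$-gon $Q$,
\[
|K\cap Q|-q|Q|\le\frac{1-q}{1+q(T_n-1)}\,T\,\ell(\pa K)^2 .
\]
\item[(d)] A convex polygon $Q$ with at most six sides satisfies $|Q|\lambda(Q)\ge\Gamma$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Proposition A and Lemma 1]{Z}, since $Z$ is monotone under inclusion. Part (c) is \cite[(1.10)]{Z}. Part (d) is \cite[Theorem 1(ii)]{Z} for one cell, and also a case of the polygonal Faber--Krahn inequality of Wang \cite{Wa} and Li \cite{Li}.

Part (b) is obtained in the proof of \cite[Lemma 2]{Z}, before any eigenvalue is used. We recall the argument. Up to an arbitrarily small loss of area, a lemma of Heppes contracts the convex hulls to nonoverlapping convex sets with the same union, some hulls being discarded. These sets can be enclosed in nonoverlapping convex polygons in $\Sigma$ with at most six sides on average. The polygons serve as competitors in the definition of $M$.

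\section{Stretching the edges of a cycle}\label{geom}

For an oriented arc $e$, let $\ell_e$ be its length and $s_e$ the length of its chord. Let $a_e$ be the signed area of the closed curve formed by $e$ and the reversed chord. Reversing $e$ changes the sign of $a_e$. If a cycle of signed area $A$ is cut into arcs, their chords form a cycle of signed area
\[
\Pi=A-\sum_ea_e .
\]

\begin{lemma}\label{stretch}
Let $y=\sum\ell_e$ and $y_0=\sum s_e$. For every $\mu\ge1$,
\[
\Pi+\mu\sum_e|a_e|\le T\big(\mu^2y-(\mu^2-1)y_0\big)^2 .
\]
\end{lemma}

\begin{proof}
Apply to $e$ the affine map which fixes a line containing its chord and multiplies the orthogonal coordinate by $\pm\mu$. Choose the sign so that $a_e$ becomes $\mu|a_e|$. Let $\phi$ be the angle between the tangent of $e$ and that line. By Cauchy--Schwarz, $\int_e\cos^2\phi\,d\ell\ge s_e^2/\ell_e$. The square of the new length is thus at most
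\[
\ell_e\int_e(\cos^2\phi+\mu^2\sin^2\phi)\,d\ell\le s_e^2+\mu^2(\ell_e^2-s_e^2)\le\big(s_e+\mu^2(\ell_e-s_e)\big)^2 .
\]
Now apply the isoperimetric inequality to the new cycle.
\end{proof}

\begin{corollary}\label{hull}
Let $D$ be a bounded face and $K=\conv\overline D$. For every $\mu\ge1$,
\[
|K|+\mu|K\setminus D|\le T\big(\mu^2\ell(\pa D)-(\mu^2-1)\ell(\pa K)\big)^2 .
\]
\end{corollary}

\begin{proof}
The extreme points of $K$ lie on the outer Jordan curve of $\pa D$, in their natural cyclic order. Cut this curve at finitely many of them, and regard the other curves of $\pa D$ as closed arcs. Then $\sum|a_e|\ge\Pi-|D|$. Apply the lemma and let the inscribed polygon tend to $K$.
\end{proof}

For $\mu=1$ this is the classical reflection argument, used in \cite[(1.14)]{Z}. Large values of $\mu$ will give errors which vanish at the regular hexagon.

\section{Lower bounds for $Z$}\label{lower}

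The first lemma shows that a hexagon of at least the reference size gains nothing from being compared with polygons having fewer sides.

\begin{lemma}\label{hexa}
If $P$ is a convex polygon with at most six sides and $y=\ell(\pa P)\ge1$, then $M(q,P)\le(1-q)y^2$.
\end{lemma}

\begin{proof}
Competitors with $n\ge6$ sides give at most $(1-q)|P|\le(1-q)y^2$. For the others we round the corners of $P$. Put $\eta=T-1$ and $L=\HH(\pa P)$.

Let $r$ be the inradius of $P$. For $0\le t\le r$ let $P_t$ be the inner parallel set at distance $t$, and let $K_t\subset P$ be its closed $t$-neighborhood. For $t<r$, $P_t$ has at most six sides. Its perimeter therefore decreases at the rate $2\sum\tan(\phi_i/2)\ge2\pi T$, the $\phi_i$ being its exterior angles. By Steiner's formulas, $d=L-\HH(\pa K_t)$ satisfies
\[
d\ge2\pi\eta t,\qquad\frac{\mathrm d}{\mathrm dt}|P\setminus K_t|=t\,d'(t).
\]
The set $K_r$ is a disk or a stadium. In the second case we continue the family by shortening the stadium to a disk, and area is lost at the rate $r$ per unit of $d$. Along the whole family we thus have $|P\setminus K|\le d^2/(4\pi\eta)$. At its end $d=L-2\pi r\ge2\pi\eta r$, so that $d\ge L\eta/T$.

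We can therefore stop at $d=(1-q)L\eta/T$. This gives a convex $K\subset P$ with
\[
\ell(\pa K)=\frac{1+q\eta}T\,y,\qquad|P\setminus K|\le\frac{(1-q)^2\eta}T\,y^2 .
\]
If $Q$ has $n\le5$ sides, Theorem~\ref{zhang}(c) yields
\begin{align*}
|P\cap Q|-q|Q|&\le\frac{(1-q)y^2}T\Big[(1-q)\eta+\frac{(1+q\eta)^2}{1+q(T_n-1)}\Big]\\
&=(1-q)y^2\Big[1-q\,\frac{T_n-T}T\cdot\frac{1+q\eta}{1+q(T_n-1)}\Big]\\
&\le(1-q)y^2\big[1-q(1-\theta_n)\big].
\end{align*}
Since $1-\theta_n>0.046\,(6-n)$ for $n=3,4,5$ and $y\ge1$, we conclude by \eqref{charge}.
\end{proof}

\begin{lemma}\label{AZ}
Let $D$ be a bounded face, $A=|D|$ and $y=\ell(\pa D)$. Then
\begin{align}
A-Z(D)&\le\tfrac2{\sqrt3}\,y,\label{AZ1}\\
A-Z(D)&\le0.04+0.17\,y^2,\label{AZ2}\\
A-Z(D)&\le0.04+\tfrac5{12}(Ty^2-A).\label{AZ3}
\end{align}
\end{lemma}

\begin{proof}
Tile the plane by copies of $\Hx$. Let $G$ be an open tile, $U$ a component of $D\cap G$, and $f=|U|$. By Lemma~\ref{hexa} and \eqref{Mmono}, $M(q,\conv\overline U)\le1-q$. By \eqref{W}, the set $U$ contributes at least $f^2$ to $Z(D)$. The $L^1$ Poincar\'e inequality in convex sets \cite{AD}, applied to $1_U$, gives
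\[
2f(1-f)\le\tfrac12\operatorname{diam}(G)\,\Per(U;G).
\]
Each edge has $D$ on at most one side, so these relative perimeters add up to at most $\HH(\pa D)$. Summing over $U$ and $G$, we get $A-Z(D)\le\frac14\operatorname{diam}(G)\HH(\pa D)$. This is \eqref{AZ1}.

Now use the single test set $D$. Let $K=\conv\overline D$ and $\delta=|K|-A$. By \eqref{Mtriv}, \eqref{moments}, and \eqref{W} with $f=A/|K|$,
\[
Z(D)\ge\frac{6A^2}{5|K|+A}-0.04=A-\frac{5A\delta}{6A+5\delta}-0.04 .
\]
The last fraction is at most $\frac56\delta$. It is also at most $0.154(A+2\delta)$, because $(6A+5\delta)(A+2\delta)\ge(17+2\sqrt{60})A\delta$. Finally $A+2\delta\le Ty^2$, by Corollary~\ref{hull} with $\mu=1$.
\end{proof}

\begin{remark}\label{outer}
Let $X$ be the interior of a finite union of closed tiles, with $N\subset X$, and let $D_\infty$ be the unbounded face. The same proof gives \eqref{AZ1} for $D_\infty\cap X$, with $y=\ell(\pa D_\infty)$. The boundary of $X$ does not contribute.
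\end{remark}

\section{The inequality for one cell}\label{cell}

We fix two constants:
\[
\gamma=\frac16\Big(\frac{2\pi}{3\sqrt3}-1\Big)=0.034866\ldots,\qquad\beta=\frac4{\sqrt3}-2=0.309401\ldots
\]
The first is the area between a side of $\Hx$ and its circumscribed circle. For an oriented edge $e$ put
\[
\tau_e=\operatorname{sgn}(a_e)\min\{|a_e|,\beta\ell_e\}.
\]
Let $D$ be a bounded face with $n$ edges, oriented so that $D$ lies on their left. With $A=|D|$ and $y=\ell(\pa D)$, define
\begin{equation}\label{Phi}
\Phi(D)=2y+\sum_e\tau_e+\gamma(n-6)+Z(D)-A-2 .
\end{equation}

\begin{proposition}\label{onecell}
There is a universal $c_1>0$ such that $\lambda(D)<\Gamma$ implies $\Phi(D)\ge c_1\alpha_\Gamma(D)^2$.
\end{proposition}

The proof occupies the rest of this section. Since $\alpha_\Gamma\le1$, we may assume that
\begin{equation}\label{small}
\Phi=\Phi(D)\le10^{-4}.
\end{equation}
We know that $Z=Z(D)\ge1$. The Faber--Krahn inequality gives $Ty^2\ge A\ge\pi j^2/\Gamma>0.976$, hence $y>0.94$.

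Call an edge \textbf{swollen} if $a_e>\beta\ell_e$. All other edges satisfy $\tau_e\ge a_e$. Let $f$ be the total length of the swollen edges, and put
\[
\nu=n+\beta f/\gamma\ge1,\qquad B=A-\sum_e\tau_e .
\]

\subsection{Bounds for the perimeter}

We have $\sum\tau_e\ge-\beta y+\beta f$, so that
\[
\Phi\ge(2-\beta)y-2+\gamma(\nu-6)-(A-Z).
\]
By \eqref{AZ1} and \eqref{small}, $y<4.1$. By \eqref{AZ2},
\[
\Phi\ge k_\nu(y):=(2-\beta)y-2.04-0.17y^2+\gamma(\nu-6).
\]
This function is concave, and $k_1(4.1)$, $k_1(1.6)$, $k_4(1.465)$, $k_5(1.44)$ all exceed $10^{-3}$. Therefore
\begin{equation}\label{y1}
y<1.6;\qquad y<1.465\ \text{ if }\nu\ge4;\qquad y<1.44\ \text{ if }\nu\ge5 .
\end{equation}

Next, add $A-Z\le A-1$ and \eqref{AZ3} with the weights $\frac5{17}$ and $\frac{12}{17}$. This gives $A-Z\le0.325y^2-0.2658$. Put
\begin{align*}
B_n(y)&=2y-1.0001+\gamma(n-6),\\
\Delta_n(y)&=2y-1.735-0.325y^2+\gamma(n-6).
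\end{align*}
From \eqref{Phi} and \eqref{small} we obtain
\begin{equation}\label{BD}
B\ge B_n(y),\qquad B-A\ge\Delta_n(y).
\end{equation}
The sum $S$ of the negative parts of the $a_e$ is at least $B-A+\beta f$. Lemma~\ref{stretch} with $\mu=1$ reads $A+2S\le Ty^2$. Hence $B_n(y)+\Delta_n(y)+2\beta f\le Ty^2$, which implies
\[
g(y):=1.428y^2-4y+2.736\ge2\gamma(\nu-6).
\]
The function $g$ is convex. It is negative at $1.19$ and at $1.6$, and
\[
g(1.169)<0.0115,\qquad g(1.1)<0.064,\qquad g(1)=0.164 .
\]
Together with $y<1.6$, this gives
\begin{equation}\label{y2}
\begin{aligned}
&y<1.19\ \text{ if }\nu\ge6;&\qquad&y<1.169\ \text{ if }\nu\ge6.17;\\
&y<1.1\ \text{ if }\nu\ge7;&&y<1\ \text{ if }\nu\ge9 .
\end{aligned}
\end{equation}

\subsection{There is no swollen edge}

Suppose that only $m<n$ edges are not swollen. Let $\sum'$ denote summation over them, and put
\[
s={\sum}'s_e,\qquad r=s+\tfrac3\pi f\le y .
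\]
Replace each of these edges by the circular arc of central angle $\pi/3$ with the same endpoints and with $a_e\ge0$. The new arc has length $\frac\pi3s_e$ and signed area $36\gamma s_e^2$. The new cycle has length $\frac\pi3r$, and $T(\pi/3)^2=1+6\gamma$. The isoperimetric inequality thus gives
\begin{equation}\label{caps}
B+\beta f+36\gamma{\sum}'s_e^2\le(1+6\gamma)r^2 .
\end{equation}
Insert this in $\Phi\ge2y-1-B+\gamma(n-6)$. Since $2+\beta=\frac6\pi(1+6\gamma)$, completing the squares yields
\begin{equation}\label{swollen}
\Phi\ge\gamma(n-m)+2(y-s-f)+\gamma{\sum}'(6s_e-1)^2-(1+6\gamma)(r-1)^2 .
\end{equation}

If $|r-1|\le0.169$, the right-hand side exceeds $10^{-4}$. If $r\le0.831$, it is at least
\[
\gamma+2\big(0.94-\tfrac\pi3r\big)-1.21(1-r)^2 .
\]
This concave function exceeds $0.1$ at $r=0$ and at $r=0.831$. Consequently $u=r-1>0.169$, and \eqref{y2} gives $\nu<6.17$.

The isoperimetric inequality, applied to an edge together with its mirror image in the chord, gives $a_e\le2T\ell_e^2$. A swollen edge therefore has length greater than $\beta/(2T)>0.14$. Since $\nu\ge m+1+8.87f$, we get $m\le3$ and $\frac{18}\pi f\le0.646(5.17-m)$. It follows that
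\[
{\sum}'(6s_e-1)=6r-\tfrac{18}\pi f-m\ge6u+2.66-0.354m .
\]
This rules out $m=0$. For $m\ge1$, \eqref{swollen} and Cauchy--Schwarz give
\[
\Phi/\gamma\ge1+\tfrac1m(6u+2.66-0.354m)^2-34.7u^2 .
\]
If $m\le2$, the right-hand side exceeds $1$ for $0\le u\le0.6$, and $u<0.6$ by \eqref{y1}. If $m=3$, then $\nu>5$, so $u<0.44$ by \eqref{y1}. In this case the right-hand side is concave in $u$ and exceeds $0.2$ at $u=0$ and at $u=0.44$. Both cases contradict \eqref{small}.

\subsection{The chords form a simple hexagon}

Now $\nu=n$. The cycle of chords has signed area $\Pi\ge B$ and length $y_0\le y$, and $\sum|a_e|\ge B-A$. By \eqref{BD} and the polygonal isoperimetric inequality,
\begin{equation}\label{poly}
B_n(y)\le\Pi\le\theta_ny_0^2\le\theta_ny^2 ,
\end{equation}
where $\theta_n$ stands for $\theta_3$ if $n<3$. Thus the concave function
\[
h_n(y)=2y-1+\gamma(n-6)-\theta_ny^2
\]
is at most $10^{-4}$ at $y$. Table~1 of the appendix lists intervals at both ends of which, and hence on all of which, $h_n>10^{-3}$. In view of \eqref{y1} and \eqref{y2}, only three cases remain:
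\[
n=5,\ 1.16<y<1.44;\qquad n=7,\ 1.05<y<1.1;\qquad n=6,\ y<1.19 .
\]

By \eqref{poly}, $y_0\ge\sqrt{B_n(y)/\theta_n}$. So Lemma~\ref{stretch} and \eqref{BD} give, for all $\mu\ge1$,
\[
G_{n,\mu}(y):=B_n(y)+\mu\Delta_n(y)-T\Big(\mu^2y-(\mu^2-1)\sqrt{B_n(y)/\theta_n}\Big)^2\le0 .
\]
For $n=5,7$, $\mu\le2$ and $y\ge1$, the expression in the large parentheses is convex in $y$. It is also positive, since $B_n(y)/\theta_n\le1.1y^2$. Hence $G_{n,\mu}$ is concave. Table~2 shows that it is positive on intervals which cover the first two cases. Therefore
\[
n=6,\qquad0.94<y<1.19 .
\]

Suppose that the six chords do not form a simple hexagon. Delete a degenerate side, or cancel an overlap of two consecutive sides, or split the cycle at a crossing or into its components. In each case we obtain closed polygons with at most five sides each, with total signed area $\Pi$ and total length at most $y$. Then $2y-1.0001\le\Pi\le\theta_5y^2$, contrary to the last line of Table~1. So the hexagon is simple, and $\Pi$ is at most the area of its convex hull.

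\subsection{End of the proof of Proposition \ref{onecell}}

Let $K=\conv\overline D$ and $\delta=|K\setminus D|$. Let $P$ be a convex polygon of largest area among those with at most six vertices, all on $\pa K$. Write $|P|=x^2$. Then $B\le\Pi\le x^2$ and
\[
x\le\ell(\pa P)\le\ell(\pa K)\le y .
\]
With $\sigma=y-x\ge0$ we obtain
\begin{equation}\label{key}
\Phi\ge2y-x^2+Z-2=2\sigma-(x-1)^2+(Z-1).
\end{equation}
We must show that $\sigma$ controls the error in size, $(x-1)^2$.

From $x^2\ge2y-1.0001$ we get $x>0.93$ and $y^2-x^2\le(y-1)^2+10^{-4}$, hence $\sigma<0.02$. Corollary~\ref{hull}, and Lemma~\ref{stretch} applied to $\pa K$ cut at the vertices of $P$, give
\[
x^2+\mu\max\{\delta,|K\setminus P|\}\le T(x+\mu^2\sigma)^2\qquad(\mu\ge1).
\]
Choose $\mu^2=x/(25\sigma)$, or let $\mu\to\infty$ if $\sigma=0$. Since $1.04^2\,T<1.2$,
\begin{equation}\label{defects}
\delta\le x^{3/2}\sqrt\sigma,\qquad|K\setminus P|\le x^{3/2}\sqrt\sigma .
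\end{equation}

\medskip\noindent\textbf{Case (a): $x\le1$.}
Let $Q$ be the polygon circumscribed about $K$ with the outer normals of $P$. The mixed areas satisfy $V(Q,P)=V(K,P)\le|K|$, so Minkowski's inequality gives $|Q|x^2\le|K|^2$. Since $\lambda(Q)\le\lambda(D)<\Gamma$, Theorem~\ref{zhang}(d) gives $|Q|\ge1$. Thus $|K|\ge x$, and
\[
x(1-x)\le|K\setminus P|\le x^{3/2}\sqrt\sigma .
\]
Hence $(1-x)^2\le\sigma$, and $\Phi\ge\sigma$ by \eqref{key}.

\medskip\noindent\textbf{Case (b): $x>1$.}
If $\sqrt\sigma\ge0.8(x-1)$, then \eqref{key} and $Z\ge1$ give $\Phi\ge0.43\,\sigma$. Suppose that $\sqrt\sigma<0.8(x-1)$. By Lemma~\ref{hexa} and \eqref{Mmono},
\[
A-M(q,K)\ge A-(1-q)y^2-(|K|-x^2)=qx^2-\delta-(1-q)(y^2-x^2).
\]
Integrating against $W$ and using \eqref{W} and \eqref{moments}, we find
\[
Z\ge x^2-\tfrac{11}6\delta-\tfrac56(x+y)\sigma .
\]
Here $\frac56(x+y)<2$, and $\frac{11}6\delta\le2.4\sqrt\sigma$ by \eqref{defects}. So \eqref{key} gives
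\[
\Phi\ge2(x-1)-2.4\sqrt\sigma\ge0.08\,(x-1).
\]

In all cases we have shown that
\begin{equation}\label{final}
\Phi\ge\tfrac1{10}\big(\sigma+(x-1)^2\big).
\end{equation}
It remains to use the stability of the isoperimetric inequality for hexagons (compare \cite{CM,IN}). Since $|P|>\theta_5\,\ell(\pa P)^2$, the polygon $P$ has six sides, of lengths $s_i$ and mean length $\bar s$. The argument for \eqref{caps}, applied to $P$, gives
\[
36\gamma\sum(s_i-\bar s)^2\le\ell(\pa P)^2-|P|=O(\sigma).
\]
L'Huilier's inequality $4|P|\sum\tan(\phi_i/2)\le\HH(\pa P)^2$ and the strict convexity of the tangent show that the exterior angles satisfy $\phi_i=\pi/3+O(\sqrt\sigma)$. Hence $|P\triangle H|\le C(\sqrt\sigma+|x-1|)$ for some congruent copy $H$ of $\Hx$. By \eqref{defects}, the same holds for $|D\triangle H|$. With \eqref{final}, this proves the proposition.\qed

\section{Proofs of the main results}\label{proofs}

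\begin{proof}[Proof of Theorem \ref{stab}]
Both sides are continuous in $\Lambda$, so we may assume $\lambda(D_i)<\Lambda$. By scaling we take $\Lambda=\Gamma$.

Let $X\supset N$ be the interior of a block of hexagonal tiles whose lattice translates tile the plane. In the terms $Z(D)-|D|$ below, the unbounded face is replaced by its intersection with $X$. Choose a test family in every face, discard the sets which contribute nothing, and repeat the configuration in $m\times m$ translates of $X$. These fit in a parallelogram of area $m^2|X|+O(m)$. Apply Theorem~\ref{zhang}(b), let $m\to\infty$, take suprema and integrate against $W$. This gives
\begin{equation}\label{packing}
\sum_{\text{faces}}\big(Z(D)-|D|\big)\le0 .
\end{equation}

Let $N$ have $V$ vertices, $E$ edges, $F$ faces and $\kappa$ components. Then $2E\ge3V-\kappa$ and $F=E-V+\kappa+1$, so
\[
\sum_{\text{faces}}(n-6)=2E-6F\le-10 .
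\]
Each edge belongs to two faces, with opposite orientations. Hence the terms $\tau_e$ cancel, and
\[
\sum_{\text{faces}}\Big(2y+\sum_e\tau_e+\gamma(n-6)+Z(D)-|D|\Big)\le4\ell(N)-10\gamma .
\]
The face $D_i$ contributes $2+\Phi(D_i)$. Each of the other $h+1$ faces contributes at least $(2-\beta-2/\sqrt3)y-6\gamma\ge-6\gamma$, by \eqref{AZ1} and Remark~\ref{outer}. Proposition~\ref{onecell} now gives
\[
12^{-1/4}\HH(N)=2\ell(N)\ge k-3\gamma h+\frac{c_1}2\sum_i\alpha_\Gamma(D_i)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If a bounded face contains none of the $D_i$, erase one of its edges. This shortens $N$, does not merge two of the $D_i$, and can only enlarge them. After finitely many steps $h=0$, and Theorem~\ref{stab} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corBH}]
For any $k$-partition $\mathcal D$ of $\Omega$ put $a=|\Omega|\Lambda(\mathcal D)/(\Gamma k)$. By Faber--Krahn, $a>0.97$. In Theorem~\ref{stab}, $h$ is the number of holes of $\Omega$. Hence
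\begin{equation}\label{dom}
\frac{P(\mathcal D)}{12^{1/4}\sqrt{k|\Omega|}}\ge a^{-1/2}\big(1+c_0\,\mathcal A(\mathcal D)\big)-Ck^{-1/2},
\end{equation}
with $C=C(\Omega)$. For minimal partitions, $a\le1+o(1)$ by \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cryst}]
Since $a+2a^{-1/2}\ge3$, inequality \eqref{dom} gives
\[
E_2(\mathcal D)\ge3+c_0\,\mathcal A(\mathcal D)-Ck^{-1/2}
\]
if $a\le4$. For $a>4$ this is trivial.

Next take $\Lambda>\Lambda(\mathcal D)$ and rescale as in the proof of Theorem~\ref{stab}. In \eqref{packing}, use $Z(D_i)\ge1$ for the cells and \eqref{AZ1} for the faces outside $\Omega$. Letting $\Lambda\downarrow\Lambda(\mathcal D)$, we get $k\le ak+C\sqrt{ak}$, so $a\ge1-Ck^{-1/2}$. As $E_\varepsilon=(1-\frac\varepsilon2)a+\frac\varepsilon2E_2$, we conclude that
\begin{equation}\label{lowerE}
E_\varepsilon(\mathcal D)\ge1+\varepsilon+\tfrac12c_0\,\varepsilon\,\mathcal A(\mathcal D)-Ck^{-1/2}.
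\end{equation}

For the converse, tile the plane by regular hexagons of area $(1-C'k^{-1/2})|\Omega|/k$. If $C'=C'(\Omega)$ and then $k$ are large enough, between $k$ and $k+C\sqrt k$ closed tiles lie in $\Omega$. Their sides have total length at most $12^{1/4}\sqrt{k|\Omega|}+C$. Select $k$ of these tiles, and erase edges inside $\Omega$ until every face in $\Omega$ contains exactly one selected tile. The resulting $k$-partition has $E_\varepsilon\le1+\varepsilon+Ck^{-1/2}$. Together with \eqref{lowerE}, this proves both assertions.
\end{proof}

\appendix
\section{Numerical values}

To six decimals, $T=1.102658$, $\gamma=0.034867$, $\theta_3=0.666667$ and
\[
\theta_4=0.866025,\quad\theta_5=0.953586,\quad\theta_7=1.027612,\quad\theta_8=1.045385 .
\]
The tables give lower bounds for the values at the two ends of each interval.

\medskip\noindent\textbf{Table 1.} The functions $h_n$. For $n\le3$ we use $\theta_3$ and $\gamma(n-6)\ge-5\gamma$. For $n\ge9$ we use $\theta_n\le T$ and $\gamma(n-6)\ge3\gamma$.
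\[
\begin{array}{c|c|c|c}
\text{function}&\text{interval}&\text{left end}&\text{right end}\\\hline
h_n,\ n\le3&[0.94,\,1.6]&0.116&0.31\\
h_4&[0.94,\,1.465]&0.045&0.0015\\
h_5&[0.94,\,1.16]&0.0025&0.0019\\
h_7&[0.94,\,1.05]&0.0068&0.0019\\
h_8&[0.94,\,1.1]&0.026&0.0048\\
h_n,\ n\ge9&[0.94,\,1]&0.010&0.0019\\
2y-1-\theta_5y^2&[0.94,\,1.19]&0.037&0.029
\end{array}
\]

\noindent\textbf{Table 2.} The functions $G_{n,\mu}$.
\[
\begin{array}{c|c|c|c|c}
n&\mu&\text{interval}&\text{left end}&\text{right end}\\\hline
5&2&[1.16,\,1.35]&0.033&0.067\\
5&4/3&[1.35,\,1.44]&0.038&0.017\\
7&2&[1.05,\,1.1]&0.007&0.085
\end{array}
\]

\end{document}
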